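\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title[Christoffel transformations without Pfaffian identities]{Christoffel transformations for (partial-)skew-orthogonal polynomials without Pfaffian identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we give a short proof of the Christoffel transformation for partial-skew-orthogonal polynomials. The difference of its two sides is shown to be orthogonal to a nondegenerate space containing it. No bilinear Pfaffian identity is needed, and a single computation covers even and odd degrees. The transformations for skew-orthogonal polynomials and the time evolution are obtained as applications.
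\end{abstract}

\maketitle

\section{Introduction}

Orthogonal polynomials supply wave functions for many integrable lattices, and a change of their weight often plays the role of a discrete time. The basic example is the Christoffel transformation. If $\{p_n^{(m)}(z)\}_{n\in\mathbb{N}}$ are monic and orthogonal for a weight $z^mw(z)$, then
\begin{align*}
zp_n^{(m+1)}(z)=p_{n+1}^{(m)}(z)-\frac{p_{n+1}^{(m)}(0)}{p_n^{(m)}(0)}\,p_n^{(m)}(z),
\end{align*}
which is one half of a Lax pair for the discrete Toda lattice \cite{sz95}. This formula can be proved without determinant identities. The right-hand side vanishes at the origin and has the correct leading term and orthogonality, so uniqueness gives the result \cite[Ch.~I]{chihara78}.

For a skew symmetric inner product, tau functions are Pfaffians. Skew-orthogonal polynomials (SOPs) were connected with the Pfaff lattice in \cite{ahv99}, and their discrete spectral transformations were found in \cite{mgt12}. Motivated by the Bures ensemble \cite{fk16}, Chang, He, Hu and Li \cite{chhl18} introduced partial-skew-orthogonal polynomials (PSOPs), which have tau functions of odd order as well. Adjacent families of PSOPs satisfy
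\begin{align*}
Q^{(m)}_{n+1}(z)+\xi^{m}_nQ^{(m)}_n(z)=z\left(Q_n^{(m+1)}(z)+\eta^m_nQ^{(m+1)}_{n-1}(z)\right)
\end{align*}
with explicit coefficients. This is the main theorem of Li and Yu \cite[Thm.~2.4]{ly20}, who derived integrable hierarchies from it. The relation also appears in \cite[Sec.~3.1]{chhl18}.

Both papers prove it by quoting two bilinear Pfaffian identities, one for each parity of $n$. Once denominators are cleared, the theorem is precisely these two identities with one entry set to zero, so the substance of the argument lies in their proofs. Such identities go back to Tanner \cite{tanner78}. They can be established by a sign-reversing involution on pairs of matchings \cite{knuth96}, by exterior algebra \cite{dw95}, or by specialising an exchange relation for two arbitrary index lists, which in turn comes from a double expansion \cite{hirota04,ohta93}.

In Section \ref{ct}, we show that this layer can be removed, since the classical uniqueness argument works for PSOPs. The point is that, up to a scalar factor, the inner products of a PSOP depend only on the parity of its degree, and not on the family to which it belongs. The four terms of the transformation thus fall into two pairs, and the inner products cancel within each pair. Only the expansion rule, multilinearity and antisymmetry of Pfaffians are used.

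In Section \ref{app}, we recover the Christoffel transformations of SOPs by a special choice of the single moments, and we derive the time evolution of PSOPs by the same method. Section \ref{con} contains some final comments.

\section{Christoffel transformation of partial skew orthogonal polynomials}\label{ct}

This section contains the whole proof. We first fix the notation, which agrees with \cite{ly20}, and then treat the orthogonality and the transformation in turn.

\subsection{Skew symmetric inner product and PSOPs}
Let $\langle\cdot,\cdot\rangle$ be a skew symmetric bilinear form on $\mathbb{R}[z]$ with bi-moments $\mu_{i,j}=\langle z^i,z^j\rangle$, and let $\{\beta_j\}_{j\in\mathbb{N}}$ be arbitrary single moments. We adjoin a vector $d$ and extend the form skew symmetrically to $\mathbb{R}[z]\oplus\mathbb{R}d$ by $\langle d,z^j\rangle=\beta_j$. An integer label $j$ stands for the vector $z^j$, and $\Pf(a_1,\cdots,a_{2k})$ is the Pfaffian of the matrix $(\langle a_i,a_j\rangle)$. The empty Pfaffian is $1$. There is one further formal label $z$, with entries $\Pf(j,z)=z^j$ and $\Pf(d,z)=0$.

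By its definition, a Pfaffian is multilinear and alternating in its labels, and it has the expansion
\begin{align}\label{exp}
\Pf(a_0,\cdots,a_{2k},x)=\sum_{i=0}^{2k}(-1)^i\Pf(a_0,\cdots,\widehat{a_i},\cdots,a_{2k})\Pf(a_i,x).
\end{align}
We also need the usual nondegeneracy property.
\begin{itemize}
\item[(N)] If $\Pf(a_1,\cdots,a_{2k})\neq0$ and $f=\sum_i r_ia_i$ is orthogonal to every $a_j$, then $f=0$.
\end{itemize}
Indeed, replacing $a_i$ by $f$ multiplies the Pfaffian by $r_i$ and creates a zero row, so $r_i=0$.

\begin{definition}
For $m,n\in\mathbb{N}$, let $I_n^{(m)}$ be the list $(m,\cdots,m+n-1)$, preceded by $d$ when $n$ is odd. Put
\begin{align*}
\tau_n^{(m)}=\Pf(I_n^{(m)}),\qquad F_n^{(m)}(z)=\Pf(I_n^{(m)},m+n,z).
\end{align*}
When $\tau_n^{(m)}\ne0$, the PSOP of degree $n$ in the $m$-th adjacent family is
\begin{align*}
Q_n^{(m)}(z)=\frac{F_n^{(m)}(z)}{z^m\tau_n^{(m)}}.
\end{align*}
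Polynomials and tau functions with a negative subscript are zero.
\end{definition}

By \eqref{exp}, $F_n^{(m)}$ is a combination of $z^m,\cdots,z^{m+n}$, whose extreme coefficients are
\begin{align}\label{ends}
[z^{m+n}]F_n^{(m)}=\tau_n^{(m)},\qquad [z^m]F_n^{(m)}=(-1)^n\tau_n^{(m+1)}.
\end{align}

The next lemma is the partial-skew-orthogonality of \cite[Sec.~2.2]{chhl18}, with $d$ included among the test vectors (compare \cite[Sec.~2.1]{manas26}). Its proof is the same expansion as in those references.

\begin{lemma}\label{orth}
Let $\ell_n(x)=\delta_{x,d}$ for even $n$, and $\ell_n(x)=\langle d,x\rangle$ for odd $n$. Then
\begin{align}\label{key}
\langle F_n^{(m)},x\rangle=-\tau_{n+1}^{(m)}\,\ell_n(x),\qquad x\in\{d,m,\cdots,m+n\}.
\end{align}
\end{lemma}

\begin{proof}
Compare \eqref{exp} for the last labels $z$ and $x$. This gives
\begin{align*}
\Pf(m,\cdots,m+n,x)&=\langle F_n^{(m)},x\rangle&&\text{for even $n$},\\
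\Pf(d,m,\cdots,m+n,x)&=\langle F_n^{(m)},x\rangle+\tau_{n+1}^{(m)}\langle d,x\rangle&&\text{for odd $n$}.
\end{align*}
The left-hand sides have a repeated label and vanish, except when $n$ is even and $x=d$. In that case, moving $d$ to the front gives $-\tau_{n+1}^{(m)}$.
\end{proof}

\subsection{Christoffel transformation of PSOPs}
All we shall use about $\ell_n$ in this part is that it does not depend on $m$ and that $\ell_{n+1}=\ell_{n-1}$.

\begin{theorem}[\cite{chhl18,ly20}]\label{main}
Let $m,n\in\mathbb{N}$. Whenever the four polynomials below are defined,
\begin{align}\label{psop-ct}
Q^{(m)}_{n+1}(z)+\xi^{m}_nQ^{(m)}_n(z)=z\left(Q_n^{(m+1)}(z)+\eta^m_nQ^{(m+1)}_{n-1}(z)\right),
\end{align}
where
\begin{align*}
\xi^m_n=\frac{\tau_{n}^{(m)}\tau_{n+1}^{(m+1)}}{\tau_{n+1}^{(m)}\tau_n^{(m+1)}},\qquad
\eta_n^m=\frac{\tau_{n+2}^{(m)}\tau_{n-1}^{(m+1)}}{\tau_{n+1}^{(m)}\tau_{n}^{(m+1)}}.
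\end{align*}
\end{theorem}

\begin{proof}
Omit the superscript $(m)$ and write a prime for $(m+1)$. Multiplied by $z^m\tau_{n+1}\tau'_n$, the difference of the two sides of \eqref{psop-ct} is
\begin{align}\label{R}
R=\left(\tau'_nF_{n+1}-\tau_{n+2}F'_{n-1}\right)+\left(\tau'_{n+1}F_n-\tau_{n+1}F'_n\right).
\end{align}
By \eqref{ends}, its extreme coefficients vanish:
\begin{align*}
[z^{m+n+1}]R=\tau'_n\tau_{n+1}-\tau_{n+1}\tau'_n=0,\qquad
[z^m]R=(-1)^n\left(\tau'_{n+1}\tau'_n-\tau'_n\tau'_{n+1}\right)=0.
\end{align*}
Hence $R$ lies in the span of the labels of $I'_n$. For each such label $x$, \eqref{key} applies to all four terms and gives
\begin{align*}
-\langle R,x\rangle=\left(\tau'_n\tau_{n+2}-\tau_{n+2}\tau'_n\right)\ell_{n+1}(x)+\left(\tau'_{n+1}\tau_{n+1}-\tau_{n+1}\tau'_{n+1}\right)\ell_n(x)=0.
\end{align*}
Since $\Pf(I'_n)=\tau'_n\neq0$, property (N) yields $R=0$.
\end{proof}

For $n=0$ the list $I'_0$ is empty, and the first step already gives $R=0$.

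\begin{remark}\label{generic}
The proof that $R=0$ used only $\tau'_n\ne0$. Now $\tau'_n$ is a nonzero polynomial in the moments, and the coefficients of $R$ are polynomials in the moments. Therefore $R=0$ holds for all values of the moments.
\end{remark}

\begin{remark}
The multi-component PSOPs of \cite{ly20} are built from several sequences $\{\beta_j^{(k)}\}_{j\in\mathbb{N}}$. Polynomials and tau functions of even order do not involve the single moments. Thus the multi-component Christoffel transformation is Theorem \ref{main} with $\beta_j=\beta_j^{(k)}$.
\end{remark}

\section{Applications of PSOPs' Christoffel transformation}\label{app}

In this part, we obtain two more results which were proved in \cite{ly20} through bilinear Pfaffian identities. We keep the abbreviations used in \eqref{R}.

\subsection{Christoffel transformations of SOPs}
The adjacent families of SOPs are given by $P_{2n}^{(m)}=Q_{2n}^{(m)}$ and
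\begin{align*}
P_{2n+1}^{(m)}=\frac{G_{2n+1}^{(m)}}{z^m\tau_{2n}^{(m)}},\qquad G_{2n+1}^{(m)}=\Pf(m,\cdots,m+2n-1,m+2n+1,z).
\end{align*}
Set $\sigma_{2n}^{(m)}=\Pf(m,\cdots,m+2n-2,m+2n)$ for $n\geq1$, and $\sigma_0^{(m)}=0$.

\begin{proposition}[{\cite[Prop.~2.2]{ly20}}]
Whenever the polynomials involved are defined,
\begin{subequations}
\begin{align}
P_{2n+1}-\frac{\sigma'_{2n}}{\tau'_{2n}}P_{2n}&=z\left(P'_{2n}-\frac{\tau_{2n+2}\tau'_{2n-2}}{\tau_{2n}\tau'_{2n}}P'_{2n-2}\right),\label{sop1}\\
P_{2n+2}-\frac{\tau_{2n}\tau'_{2n+2}}{\tau_{2n+2}\tau'_{2n}}P_{2n}&=z\left(P'_{2n+1}-\frac{\sigma_{2n+2}}{\tau_{2n+2}}P'_{2n}\right).\label{sop2}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
By Remark \ref{generic}, we may take $\beta_j=\delta_{j,s}$ in $R=0$. Expansion along $d$ then shows that $\Pf(d,a_0,\cdots,a_{2k})$ equals $(-1)^i\Pf(a_0,\cdots,\widehat{a_i},\cdots,a_{2k})$ if $a_i=s$, and is zero if $s$ does not occur.

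For $s=m+2n$ we get
\begin{align*}
F_{2n+1}=G_{2n+1},\quad \tau_{2n+1}=\tau_{2n},\quad F'_{2n-1}=-F'_{2n-2},\quad \tau'_{2n+1}=-\sigma'_{2n}.
\end{align*}
So $R=0$, with index $2n$, reads
\begin{align*}
\tau'_{2n}G_{2n+1}-\sigma'_{2n}F_{2n}=\tau_{2n}F'_{2n}-\tau_{2n+2}F'_{2n-2},
\end{align*}
and division by $z^m\tau_{2n}\tau'_{2n}$ gives \eqref{sop1}. For $s=m+2n+1$ we get
\begin{align*}
F'_{2n+1}=G'_{2n+1},\quad \tau'_{2n+1}=\tau'_{2n},\quad F_{2n+1}=-F_{2n},\quad \tau_{2n+3}=-\sigma_{2n+2}.
\end{align*}
So $R=0$, with index $2n+1$, reads
\begin{align*}
\tau'_{2n}F_{2n+2}-\tau'_{2n+2}F_{2n}=\tau_{2n+2}G'_{2n+1}-\sigma_{2n+2}F'_{2n},
\end{align*}
and division by $z^m\tau_{2n+2}\tau'_{2n}$ gives \eqref{sop2}.
\end{proof}

In \cite{ly20}, the two ratios $\sigma/\tau$ are expressed through values at the origin. The forms agree because \eqref{exp} gives $P_{2n+1}^{(m)}(0)/P_{2n}^{(m)}(0)=\sigma_{2n}^{(m+1)}/\tau_{2n}^{(m+1)}$.

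\subsection{Time evolution and Lax pair}
Let the moments depend on a time $t$ according to
\begin{align}\label{te}
\p_t\mu_{i,j}=\mu_{i+1,j}+\mu_{i,j+1},\qquad \p_t\beta_j=\beta_{j+1}.
\end{align}

\begin{proposition}[{\cite[Prop.~4.2]{ly20}}]
Under \eqref{te}, whenever the polynomials involved are defined,
\begin{align}\label{mixed}
(z+\p_t)Q_n=Q_{n+1}+\left(\p_t\log\frac{\tau_{n+1}}{\tau_n}\right)Q_n-\frac{\tau_{n+2}\tau_{n-1}}{\tau_n\tau_{n+1}}Q_{n-1}.
\end{align}
\end{proposition}

\begin{proof}
Put $zd=0$ and $\ell_n(0\cdot d)=0$. For a polynomial $f$ depending on $t$ and a label $x$, \eqref{te} gives
\begin{align*}
\p_t\langle f,x\rangle=\langle(z+\p_t)f,x\rangle+\langle f,zx\rangle,\qquad \p_t\ell_n(x)=\ell_n(zx).
\end{align*}
Let $x\in\{d,m,\cdots,m+n-1\}$. Then \eqref{key} holds for both $x$ and $zx$, and differentiating it gives $\langle(z+\p_t)F_n,x\rangle=-(\p_t\tau_{n+1})\ell_n(x)$. Hence each bracket in
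\begin{align*}
S=\big(\tau_{n+1}(z+\p_t)F_n-(\p_t\tau_{n+1})F_n\big)-\big(\tau_nF_{n+1}-\tau_{n+2}F_{n-1}\big)
\end{align*}
is orthogonal to these $x$. By \eqref{ends}, $S$ is a combination of $z^m,\cdots,z^{m+n}$. Let $c=[z^{m+n}]S$, so that $0=\langle S,S\rangle=c\langle S,z^{m+n}\rangle$. If $c=0$, apply (N) to $I_n$. Otherwise $\langle S,z^{m+n}\rangle=0$, and we apply (N) to $I_{n+1}$. In either case $S=0$, and division by $z^m\tau_n\tau_{n+1}$ gives \eqref{mixed}.
\end{proof}

Equations \eqref{psop-ct} and \eqref{mixed} form the Lax-type pair given in \cite{ly20} for the generalised Lotka--Volterra lattice of \cite{chhl18}.

\section{Concluding remarks}\label{con}

In this note, the Christoffel transformation of PSOPs was proved by comparing two coefficients and computing one inner product. The formulas belong to \cite{chhl18,ly20}, and the strategy is the classical one for orthogonal polynomials. Orthogonality arguments were also used for SOPs in \cite{mgt12}, and under special moment constraints in \cite{ly20}. What we add is the grouping \eqref{R} by parity, which makes that strategy work for arbitrary PSOPs and which we have not seen elsewhere. It also explains the coefficients. With $h_n^{(m)}=\tau_{n+1}^{(m)}/\tau_n^{(m)}$, one has
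\begin{align*}
\xi_n^m=\frac{h_n^{(m+1)}}{h_n^{(m)}},\qquad \eta_n^m=\frac{h_{n+1}^{(m)}}{h_{n-1}^{(m+1)}},
\end{align*}
and these are exactly the ratios for which the inner products \eqref{key} cancel within each pair.

\end{document}
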